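# Selecting the best hypervolume subset: hard when few boxes are kept, but fast when few are discarded

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hypervolume subset selection asks for $k$ out of $n$ points in $\mathbb{R}^d$ that dominate the largest volume. In 2017, Bringmann, Cabello and Emmerich solved it in time $n^{\mathcal{O}(\sqrt k)}$ for $d=3$. They asked whether this is optimal, and whether exhaustive search is essentially optimal for $d\ge 4$. We answer both questions by reducing $t$-Clique to three dimensions with $k=\mathcal{O}(t^2)$ and $t$-SUM to four dimensions with $k=5t+2$. Hence the problem is **W[1]**-hard for every $d\ge3$. Under Almost-ETH, the exponent of the runtime cannot drop below $k^{1/2-o(1)}$ for $d=3$ or below $k^{1-o(1)}$ for $d\ge4$. Under the same hypothesis, a $(1-\varepsilon)$-approximation needs time $2^{(1/\varepsilon)^{\Omega(d)}}$, which matches the known scheme up to the constant in the top exponent.

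The picture changes when almost all points are kept. We show how to discard $\lambda=n-k$ points optimally in time $2^{\mathcal{O}(\lambda\log\lambda)}\,n^{d/2}\log n$ for every fixed $d\ge3$. The best previous bound had $\lambda$ in the exponent of $n$.

## 1 Introduction

A multi-objective optimizer usually finds more trade-off solutions than it can store or present, so it has to choose among them. A standard criterion for this choice is the hypervolume indicator of Zitzler and Thiele [22]. We identify a point $p\in\mathbb{R}^d_{>0}$ with the box $\Box(p):=[0,p_1]\times\dots\times[0,p_d]$. For a set $M$ of $n$ boxes and $x\in M$, the hypervolume and the contribution of $x$ are

$$\mathrm{HYP}(M):=\mathrm{VOL}\Big(\bigcup_{p\in M}\Box(p)\Big),\qquad \mathrm{CON}(M,x):=\mathrm{HYP}(M)-\mathrm{HYP}(M\setminus\{x\}).$$

The *hypervolume subset selection problem* asks for a subset attaining

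$$\mathrm{HSS}(M,k):=\max_{X\subseteq M,\ |X|=k}\mathrm{HYP}(X).$$

Throughout, $d$ is a constant and $\|M\|$ denotes the number of bits of the input.

For $d=2$ the problem can be solved in polynomial time [9, 18]. Bringmann, Cabello and Emmerich [6] proved **NP**-hardness for $d=3$ and gave an $n^{\mathcal{O}(\sqrt k)}$ algorithm for that dimension. For every $d$ they also gave an approximation scheme whose runtime is polynomial apart from a factor $2^{\mathcal{O}(\varepsilon^{-2}\log(1/\varepsilon))^d}$. For $d\ge4$, no known exact algorithm improves on $n^{\Omega(k)}$. The recent hardness results of Bhore, Chan and Manurangsi [4] concern boxes that are not anchored at the origin, or count covered points instead of volume. A survey of the area is [16].

The paper [6] closes with three questions about anchored boxes. Is time $n^{\Omega(\sqrt k)}$ necessary for $d=3$? Is time $n^{\Omega(k)}$ necessary for $d\ge4$, or is there an algorithm with a runtime such as $n^{\mathcal{O}(k^{1-1/d})}$? And how must the runtime of an approximation depend on its parameters?

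The first two questions were posed under the Exponential Time Hypothesis (ETH). We do not assume ETH, as it has recently been reported to be false (see [10]). Our reductions are unconditional. To derive time bounds from them we use the weaker *Almost-ETH* [17, 19] in the following form: there is no $\gamma>0$ such that satisfiability of 3-CNF formulas with $\mu$ clauses can be decided in time $2^{\mathcal{O}(\mu^{1-\gamma})}$.

### New complexity results

Our starting point is the method by which Bringmann and Friedrich [7] proved that the least contributor is hard to find. They use *blocking* boxes to cover everything except a few chosen unit cells. A further box then protrudes from a blocker by an adjustable amount, so that its contribution equals a prescribed number.

In subset selection every blocker uses up one of the $k$ boxes, so we cannot afford one blocker per constraint. We therefore put the instance into the protrusions. We fix a skeleton of $k$ boxes and offer several slightly enlarged versions of some of them. Where two protrusions overlap, the volume contains the product of their thicknesses. The terms that depend on a single box can be cancelled, and what remains is a quadratic penalty.

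We first consider four dimensions. Section 2 reduces $t$-SUM to $\mathrm{HSS}$ with $k=5t+2$. Thus an algorithm with exponent $o(k)$ would solve $t$-SUM with exponent $o(t)$, and Almost-ETH excludes every exponent $k^{1-\gamma}$. In particular, the runtime $n^{\mathcal{O}(k^{1-1/d})}$ is ruled out.

Next we consider three dimensions, where we reduce $t$-Clique to $\mathrm{HSS}$ with $k=\mathcal{O}(t^2)$. Thus an algorithm with exponent $o(\sqrt k)$ would solve $t$-Clique with exponent $o(t)$, and Almost-ETH excludes every exponent $k^{1/2-\gamma}$. To our knowledge, not even **W[1]**-hardness was known in any fixed dimension.

Finally, Section 3 treats approximation. Under Almost-ETH, for $d\ge7$ and $c<(d-4)/4$, no scheme runs in time $2^{\mathcal{O}(\varepsilon^{-c})}\|M\|^{\mathcal{O}(1)}$. Together with [6], the best possible dependence on $\varepsilon$ is $2^{(1/\varepsilon)^{\Theta(d)}}$.

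### New exact algorithm

An evolutionary optimizer often removes only a few solutions per generation, so that $\lambda:=n-k$ is small. For $\lambda=1$ this is the least contributor problem of [7]. For larger $\lambda$, repeatedly removing the least contributor can be far from optimal, and the best known exact algorithm takes time $\mathcal{O}(n^{d/2}\log n+n^\lambda)$ [8].

In Section 4 we show that it suffices to branch over a number of least contributors that depends only on $\lambda$ and $d$. This makes the problem fixed-parameter tractable in $\lambda$. Under Almost-ETH, the resulting factor $2^{\mathcal{O}(\lambda\log\lambda)}$ cannot be improved to $2^{\mathcal{O}(\lambda^{1-\gamma})}$ for $d\ge4$.

## 2 Hardness of subset selection

In this section we first show how to enforce a skeleton, and then give the reductions for four and three dimensions. Hardness carries over to higher dimensions by appending a coordinate $1$ to every point. We write $[m]:=\{1,\dots,m\}$, denote the unit vectors by $e_i$ and the all-ones vector by $\mathbf 1$, and ignore sets of volume zero.

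**Lemma 1.** *Let $S\subseteq[m]^d$ be a set of $k$ points, none of which dominates another, and let $0\le\rho<(4m)^{-d}$. For each $p\in S$ let $M_p\subseteq p+[0,\rho]^d$ be finite and nonempty, and let $M:=\bigcup_{p\in S}M_p$. Then every optimal $k$-subset of $M$ contains exactly one point of each $M_p$.*

*Proof.* A subset with one point of each $M_p$ has hypervolume at least $\mathrm{HYP}(S)$. Every box of $M_p$ lies in $(1+\rho)\Box(p)$, so

$$\mathrm{HYP}(M)\le(1+\rho)^d\,\mathrm{HYP}(S)\le \mathrm{HYP}(S)+2^d\rho m^d<\mathrm{HYP}(S)+2^{-d}.$$

Any other $k$-subset misses some $M_p$. Each $q\in S\setminus\{p\}$ has $q_i\le p_i-1$ for some $i$, so this subset leaves the cube $p-[0,\frac12]^d$ uncovered. Its hypervolume is therefore at most $\mathrm{HYP}(M)-2^{-d}<\mathrm{HYP}(S)$. □

In the next two proofs, $c_0$ is a sufficiently large integer constant, and the constants hidden in $\mathcal{O}(\cdot)$ do not depend on it.

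An instance of *$t$-SUM* consists of nonempty sets $Z_1,\dots,Z_t$ of integers of absolute value at most $K$, where $K\ge1$. The question is whether there are $z_i\in Z_i$ with $\sum_i z_i=0$. Our reduction uses a product of two staircases, an arrangement familiar from [5]. Expressing equations by a sum of squares is also used in [1].

**Theorem 2.** *$t$-SUM reduces in polynomial time to $\mathrm{HSS}$ in four dimensions with $k=5t+2$ and $n=3t+2+2\sum_i|Z_i|$. The coordinates are integers with $\mathcal{O}(\log(2tK))$ bits.*

*Proof.* Let $L:=2t+1$. The skeleton $S$ consists of the $5t+2$ points

$$\begin{aligned}
A_j&:=(j,\;L+1-j,\;L,\;L), && j\in[L],\\
B_j&:=(L,\;L,\;j,\;L+1-j), && j\in[L],\\
C_i&:=(2i+1,\;L+1-2i,\;2i+1,\;L+1-2i), && i\in[t].
\end{aligned}$$

The $A_j$ and $B_j$ are distinct points with equal coordinate sums, and so are the $C_i$. The first two coordinates of $C_i$ sum to $L+2$ and its last coordinate is less than $L$. Hence $C_i$ is incomparable with every $A_j$, and by symmetry with every $B_j$. So no point of $S$ dominates another.

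We first compute the hypervolume after replacing, for all $i\in[t]$,

$$A_{2i}\ \text{ by }\ A_{2i}+(x_i,\bar x_i,0,0)\qquad\text{and}\qquad B_{2i}\ \text{ by }\ B_{2i}+(0,0,y_i,\bar y_i),$$

where all increments lie in $[0,1)$. In the first two coordinates, the original boxes $A_j$ form a staircase. It leaves an area of $U:=t(2t+1)$ in $[0,L]^2$ uncovered. Enlarging $A_{2i}$ covers the additional area

$$\alpha_i:=x_i+\bar x_i+x_i\bar x_i$$

inside the strip $[2i-1,2i+1]\times[0,L]$, and these strips do not overlap. So the remaining region $\mathcal U\subseteq[0,L]^2$ has area $U-\alpha$, where $\alpha:=\sum_i\alpha_i$. Define $\beta_i$, $\beta$ and $\mathcal U'$ in the same way for the boxes $B_j$. The part of $[0,L]^4$ outside all $A$- and $B$-boxes is $\mathcal U\times\mathcal U'$.

The rectangle $[0,2i+1]\times[0,L+1-2i]$ exceeds the original staircase only by the unit square $Q_i:=[2i,2i+1]\times[L-2i,L+1-2i]$. The area of $Q_i\cap\mathcal U$ is $1-x_i$. Hence the blocker $C_i$ adds the set $(Q_i\cap\mathcal U)\times(Q_i\cap\mathcal U')$, and these sets are disjoint for different $i$. The hypervolume is therefore exactly

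$$L^4-(U-\alpha)(U-\beta)+\sum_{i=1}^t(1-x_i)(1-y_i).\tag{1}$$

We now choose the increments. Let $H:=UK$ and $\eta:=1/(c_0t^4H^3)$. For an integer $z$ with $|z|\le K$ put

$$a(z):=H+Uz,\qquad \bar a(z):=2H-(U-1)z,\qquad w(z):=(3tK-H)z-\tfrac U2z^2,$$

$$x(z):=\eta\,a(z),\qquad \bar x(z):=\eta\,\bar a(z)+\eta^2\big(w(z)-a(z)\bar a(z)\big).$$

Since $U\ge3t$, we have $0\le a(z)\le2H$, $H\le\bar a(z)\le3H$ and $|w(z)|\le H^2$. Thus $x(z)$ and $\bar x(z)$ lie in $[0,4\eta H]$, and $4\eta H<(4L)^{-4}$.

Let $M_{A_{2i}}$ consist of the points $A_{2i}+(x(z),\bar x(z),0,0)$ for $z\in Z_i$. Let $M_{B_{2i}}$ consist of the points $B_{2i}+(0,0,x(z),\bar x(z))$ for $z\in Z_i$. For all other $p\in S$ let $M_p:=\{p\}$. By Lemma 1, an optimal solution picks some $z_i\in Z_i$ for each $A_{2i}$ and some $z_i'\in Z_i$ for each $B_{2i}$.

Put $s:=\sum_iz_i$ and $s':=\sum_iz_i'$. By construction,

$$\alpha_i=\eta(3H+z_i)+\eta^2w(z_i)+\mathcal{O}(\eta^3H^3),$$

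and likewise for $\beta_i$. We expand (1) as

$$L^4-U^2+t+\sum_i(U\alpha_i-x_i)+\sum_i(U\beta_i-y_i)-\alpha\beta+\sum_ix_iy_i.$$

The coefficient of $\eta$ is $2t(3U-1)H$, whatever the choices. The coefficient of $\eta^2$ is

$$U\sum_i\big(w(z_i)+w(z_i')\big)-(3tH+s)(3tH+s')+\sum_i(H+Uz_i)(H+Uz_i').$$

Substituting $w$ turns this into $(t-9t^2)H^2-\Phi$, where

$$\Phi:=ss'+\frac{U^2}{2}\Delta,\qquad \Delta:=\sum_i(z_i-z_i')^2.$$

The remaining terms are $\mathcal{O}(t^3\eta^3H^3)$, which is at most $\eta^2/4$ in absolute value. So the hypervolume is within $\eta^2/4$ of $V-\eta^2\Phi$, where

$$V:=L^4-U^2+t+2t(3U-1)H\eta+(t-9t^2)H^2\eta^2.$$

If $\Delta=0$, then $\Phi=s^2$. Otherwise $\Delta\ge1$, and the Cauchy–Schwarz inequality gives $ss'\ge-(s-s')^2/4\ge-t\Delta/4$. Then $\Phi\ge(U^2/2-t/4)\Delta\ge1$. Hence $\Phi=0$ if both sides pick the same solution of $t$-SUM, and $\Phi\ge1$ in all other cases.

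It follows that the instance has a solution if and only if $\mathrm{HSS}(M,k)\ge V-\eta^2/2$. Scaling by $2/\eta^2$ makes all coordinates integers of the stated length. □

Note that a single product $\alpha\beta$ couples all the choices. This is why a linear number of blockers suffices.

For the remaining reductions we use the skeleton

$$S_m:=\{p\in\mathbb{Z}^d_{>0}\mid p_1+\dots+p_d=m\},$$

which for $d=3$ also underlies the **NP**-hardness proof in [6]. For $z\in\mathbb{Z}^d_{\ge0}$ we call $z+[0,1]^d$ the *cell* $z$. It is covered by $S_m$ if $\sum_iz_i\le m-d$, and otherwise its interior meets no box of $S_m$. We call two integer points *adjacent* if their difference is $e_i-e_j$ for some $i\ne j$.

An instance of *Grid Tiling* [20] consists of nonempty sets $T_{r,s}\subseteq[N]^2$ for $r,s\in[t]$. The question is whether there are $a_1,\dots,a_t,b_1,\dots,b_t$ with $(a_s,b_r)\in T_{r,s}$ for all $r,s$.

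**Theorem 3.** *Grid Tiling reduces in polynomial time to $\mathrm{HSS}$ in three dimensions with $k=\mathcal{O}(t^2)$. The coordinates are integers bounded by a polynomial in $t$ and $N$.*

*Proof.* Let $m:=4t+6$, $S:=S_m$ and $k:=|S|=\binom{m-1}2$. Coordinate indices are taken modulo $3$, and $f_j:=e_j-e_{j-1}$. We enlarge only the boxes in the set $P$ of all points

$$p_{r,s}:=(t+2+r-s,\ 1+r+2s,\ 3t+3-2r-s),\qquad p'_{r,s}:=p_{r,s}+f_3\qquad(r,s\in[t]).$$

These points lie in $S$, and all their coordinates are at least $3$. The residue of $p_1+2p_2$ modulo $3$ is the same for all unprimed points, and adding any $f_j$ raises it by $1$. Hence every adjacent pair in $P$ consists of an unprimed point $p$ and a primed point $p'=p+f_j$. We call such a pair an *edge of direction $j$*. The edges are given by

$$p_{r,s}+f_1=p'_{r+1,s},\qquad p_{r,s}+f_2=p'_{r,s+1},\qquad p_{r,s}+f_3=p'_{r,s}.$$

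In particular, $P$ contains no three pairwise adjacent points.

We first compute the hypervolume after replacing each $p\in P$ by $p+\delta(p)$ with $\delta(p)\in[0,\rho]^3$ and $\rho<1$. We assume that every increment of a primed point is smaller than every increment of an unprimed point.

Let $\mathrm{GAIN}(x)$ be the volume of $\Box(x)$ outside the boxes of $S$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in three variables. Take an integer point $q$ with coordinates at least $2$, and $\delta\in[0,1)^3$. The box $\Box(q+\delta)$ meets exactly the cells $z\le q$, and it covers the volume $\prod_{i:\,z_i=q_i}\delta_i$ of such a cell. Summing over the cells with $\sum_iz_i\ge m-2$ gives

$$\mathrm{GAIN}(q+\delta)=\begin{cases}\sigma_1(\delta)+2\sigma_2(\delta)+\sigma_3(\delta)&\text{if }\sum_iq_i=m,\\ \sigma_2(\delta)+\sigma_3(\delta)&\text{if }\sum_iq_i=m-1,\\ \sigma_3(\delta)&\text{if }\sum_iq_i=m-2,\\ 0&\text{if }\sum_iq_i<m-2.\end{cases}$$

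We apply inclusion–exclusion to the enlarged boxes. The boxes of a nonempty set $J\subseteq P$ intersect in a box $\Box(q+\delta)$, where $q$ is the coordinatewise minimum of $J$ and $\delta\in[0,\rho]^3$.

- The sum of $q$ is $m$ exactly if $|J|=1$.
- It is $m-1$ exactly if $J$ has at least two points and these are pairwise adjacent, that is, if $J$ is an edge $\{p,p'\}$. For direction $j$, the entries of $\delta$ are then $\delta_{j-1}(p')$, $\delta_j(p)$ and $\min\{\delta_{j+1}(p),\delta_{j+1}(p')\}=\delta_{j+1}(p')$.
- It is $m-2$ for only $\mathcal{O}(m^2)$ sets $J$, since at most six points of $S$ dominate such a $q$.

Hence the hypervolume is

$$\mathrm{HYP}(S)+\sum_{p\in P}(\sigma_1+2\sigma_2)(\delta(p))-\sum_{\text{edges}}\sigma_2\big(\delta_{j-1}(p'),\delta_j(p),\delta_{j+1}(p')\big)+\mathcal{O}(m^2\rho^3).\tag{2}$$

We now choose the increments. Let $K:=2N^2$ and $\eta:=1/(c_0m^3K^3)$. Encode a pair $(a,b)\in T_{r,s}$ by

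$$u:=(a,\ Nb,\ -a-Nb),$$

so that $\sum_iu_i=0$ and $|u_i|\le K$. Put $v:=u+5K\mathbf 1$ at the unprimed point $p_{r,s}$ and $v:=u+2K\mathbf 1$ at the primed point $p'_{r,s}$. Define

$$\varphi_j(u):=\tfrac12u_j^2-4K(5K+u_j),\qquad \varphi'_j(u):=\tfrac12u_j^2+5Ku_j-(2K+u_{j-1})(2K+u_{j+1}).$$

Consider an edge of direction $j$ with vectors $u,v$ at $p$ and $u',v'$ at $p'$. Since $v'_{j-1}+v'_{j+1}=4K-u'_j$, we have

$$\sigma_2(v'_{j-1},v_j,v'_{j+1})=\tfrac12(u_j-u'_j)^2-\varphi_j(u)-\varphi'_j(u').\tag{3}$$

At an unprimed point let $w:=-2\sigma_2(v)-\sum_j\varphi_j(u)$, where $j$ runs over the directions of the edges at that point. At a primed point define $w$ in the same way with $\varphi'_j$. In both cases $2w$ is an integer and $|w|=\mathcal{O}(K^2)$.

For $p\in\{p_{r,s},p'_{r,s}\}$, let $M_p$ contain the point $p+\eta v+\eta^2we_1$ for each pair in $T_{r,s}$. For $p\in S\setminus P$ let $M_p:=\{p\}$. The entries of $v$ lie in $[K,3K]$ at primed points and in $[4K,6K]$ at unprimed points. So the increments are ordered as assumed above, and they lie in $[0,\rho]$ for $\rho:=7\eta K<(4m)^{-3}$.

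By Lemma 1, an optimal solution picks one pair at every point of $P$. By (2) and (3), the terms $w$ cancel all second-order terms that depend on a single point. The hypervolume is therefore

$$V-\frac{\eta^2}2\sum_{\text{edges}}(u_j-u_j')^2+\mathcal{O}(m^2\eta^3K^3),\qquad V:=\binom m3+21Kt^2\eta,$$

where we used $\mathrm{HYP}(S)=\binom m3$. The error term is at most $\eta^2/8$ in absolute value.

The sum of squares is an integer. Its terms of direction $3$ vanish if and only if $p_{r,s}$ and $p'_{r,s}$ always pick the same pair, because $a+Nb$ determines $(a,b)$. Given this, the terms of direction $1$ vanish if and only if $a$ depends only on $s$. The terms of direction $2$ vanish if and only if $b$ depends only on $r$. So the instance has a solution if and only if $\mathrm{HSS}(M,k)\ge V-\eta^2/4$. Scaling by $2/\eta^2$ gives the stated coordinates. □

The two theorems yield the following bounds. The proof uses the standard technique of splitting a formula into groups [13, 21].

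**Corollary 4.** *For every fixed $d\ge3$, the problem $\mathrm{HSS}$ is **W[1]**-hard with parameter $k$. An algorithm with runtime $f(k)\|M\|^{o(\sqrt k)}$ would solve $t$-Clique on $N$ vertices in time $f'(t)N^{o(t)}$. Moreover, under Almost-ETH there are no constants $c\ge1$ and $\gamma>0$ such that $\mathrm{HSS}$ can be solved*

1. *in time $2^{k^c}\|M\|^{\mathcal{O}(k^{1/2-\gamma})}$ for some $d\ge3$,*
2. *in time $2^{k^c}\|M\|^{\mathcal{O}(k^{1-\gamma})}$ for some $d\ge4$, or*
3. *in time $2^{\mathcal{O}((n-k)^{1-\gamma})}\|M\|^{\mathcal{O}(1)}$ for some $d\ge4$.*

*Proof.* Given a graph on $[N]$, let $T_{r,r}:=\{(a,a)\mid a\in[N]\}$, and for $r\ne s$ let $T_{r,s}$ be the set of ordered pairs joined by an edge. The solutions of this instance are the $t$-cliques, so Theorem 3 gives the first two claims.

For the rest, take a 3-CNF formula with $\mu$ clauses and assume without loss of generality that $\gamma\le1/2$. Let $\theta:=1/(4c)$ and $t:=\lceil\mu^\theta\rceil$.

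For item 1, split the clauses evenly into $t$ groups. For each group, number the assignments to its variables that satisfy it. There are at most $N:=8^{\lceil\mu/t\rceil}$ of them. Let $T_{r,s}$ contain $(a,b)$ if assignment $a$ of group $s$ and assignment $b$ of group $r$ agree on their common variables. This instance has a solution if and only if the formula is satisfiable. If some set is empty, we reject at once. Otherwise Theorem 3 gives $k=\mathcal{O}(\mu^{2\theta})$ and $\|M\|=2^{\mathcal{O}(\mu^{1-\theta})}$. The assumed algorithm then decides the formula in time $2^{\mathcal{O}(\mu^{1-2\theta\gamma})}$.

For item 2, the textbook reduction [12] turns the formula into a Subset Sum instance with $\mathcal{O}(\mu)$ numbers of $\mathcal{O}(\mu)$ bits. Split the numbers evenly into $t$ groups. Let $Z_i$ be the set of subset sums of group $i$, and subtract the target from every element of $Z_1$. Theorem 2 gives $k=\mathcal{O}(\mu^\theta)$ and $\|M\|=2^{\mathcal{O}(\mu^{1-\theta})}$. The formula is then decided in time $2^{\mathcal{O}(\mu^{1-\theta\gamma})}$.

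For item 3, put each number into its own group instead. Then $\|M\|$ is polynomial in $\mu$, and $n-k=2\sum_i(|Z_i|-1)=\mathcal{O}(\mu)$. □

## 3 Hardness of approximation

The gaps in Section 2 are too small to say much about approximation schemes. In this section we use protrusions of constant thickness and repeat one instance all over the surface of $S_m$. The gadget and the even subdivisions extend the three-dimensional construction of [6]. Cáceres, Kisfaludi-Bak and Odak [11] also embed gap problems into grids to bound approximation schemes from below.

We regard a set of integer points as a graph under adjacency. We write $\mathrm{edges}(X)$ for the number of edges within $X$, and $\mathrm{ind}(G)$ for the independence number of a graph $G$.

**Lemma 5.** *Let $d\ge3$, $\eta:=1/(2d)$ and $g:=d\eta^{d-1}+\eta^d$. Let $P\subseteq S_{m-d+2}$ be triangle-free, and let $M:=S_m\cup\{q+\eta\mathbf 1\mid q\in P\}$. Then for $0\le\kappa\le|P|$,*

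$$\mathrm{HSS}(M,|S_m|+\kappa)=\mathrm{HYP}(S_m)+\kappa g-\eta^d\min_{X\subseteq P,\ |X|=\kappa}\mathrm{edges}(X).$$

*Proof.* The cells not covered by $S_m$ have coordinate sum at least $m-d+1$. Among them, $\Box(q+\eta\mathbf 1)$ meets only the cell $q$ and the cells $q-e_i$. It covers a cube of volume $\eta^d$ in the cell $q$, and a rod of volume $\eta^{d-1}$ in each cell $q-e_i$. These parts have total volume $g$.

Two points have rods in a common cell if and only if they are adjacent. That cell is then unique, and the two rods intersect in a cube of volume $\eta^d$. No cell contains three rods, as $P$ is triangle-free. So the boxes of $X\subseteq P$ add the volume $|X|g-\eta^d\,\mathrm{edges}(X)$ to $\mathrm{HYP}(S_m)$.

It remains to show that every optimal subset contains $S_m$. For $p\in S_m$, the cube $p-[0,1-\eta)^d$ meets no other box of $M$, and its volume is $(1-\eta)^d\ge1/2>g$. Suppose a subset omits $r\ge1$ points of $S_m$. Adding them gains at least $r/2$. Afterwards, removing $r$ of the other boxes loses at most $rg$. So the subset was not optimal. □

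We use the following consequence of the Cube Wiring Theorem of de Berg et al. [3]. For fixed $D\ge3$ and any graph with $N$ vertices and maximum degree at most $3$, one can find in polynomial time a subdivision of it in the grid $[\ell]^D$, where $\ell=\Theta(N^{1/(D-1)})$. Their result is stated for minors, which is equivalent at maximum degree $3$.

**Lemma 6.** *Let $D\ge3$ and $d=2D+1$. Given a graph $G$ with $N$ vertices and maximum degree at most $3$, one can compute in polynomial time numbers $\ell=\Theta(N^{1/(D-1)})$ and $m=\mathcal{O}(\ell)$ and a set $P\subseteq S_{m-d+2}$ with the following property. As a graph, $P$ is the disjoint union of $\ell^D$ copies of a graph $G'$ that arises from $G$ by placing a positive even number of new vertices on every edge.*

*Proof.* Take a subdivision of $G$ in $[\ell]^D$, scale it by $8$, and fill in the grid points along its edges. The result is an induced subgraph of the grid $[8\ell]^D$. Each edge of $G$ now has an odd number of inner vertices.

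Let $g_i:=e_{2i-1}-e_{2i}$ for $i\in[D]$, and let $o:=(9\ell,\dots,9\ell,4D\ell)\in\mathbb{Z}^d$. Map $x\in\mathbb{Z}^D$ to $o+\sum_ix_ig_i$, and call the image lattice $\Gamma$. Two points of $\Gamma$ are adjacent if and only if their preimages are neighbors in the grid.

Next we fix the parity. On the path of each edge of $G$, choose one scaled grid edge $y,y+g_i,\dots,y+8g_i$. Replace its midpoint $y+4g_i$ by the two adjacent points

$$y+3g_i+h_i\quad\text{and}\quad y+4g_i+h_i,\qquad\text{where }h_i:=e_{2i-1}-e_d.$$

For $u\in\Gamma$, the only points of $\Gamma$ adjacent to $u+h_i$ are $u$ and $u+g_i$. So the new points link $y+3g_i$ to $y+5g_i$ and are adjacent to no other remaining point of $\Gamma$. New points on different scaled grid edges have $\ell_1$-distance at least $8$ and are not adjacent. We have thus obtained an induced copy of a suitable graph $G'$.

Let $P$ be the union of the translates of this copy by $3\sum_ic_i(e_{2i}-e_d)$ for all $c\in[\ell]^D$. In translate $c$, every point $q$ satisfies

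$$q_{2i-1}+q_{2i}\in\{18\ell+3c_i,\ 18\ell+3c_i+1\}\qquad\text{for all }i\in[D].$$

For points of different translates, one of these sums differs by at least $2$. Such points are neither equal nor adjacent. All coordinates are positive and sum to $22D\ell$, so we can take $m:=22D\ell+d-2$. □

**Theorem 7.** *Assume Almost-ETH, and let $d\ge7$ and $0<c<(d-4)/4$. Then no algorithm computes, for given $\varepsilon$, a $k$-subset of hypervolume at least $(1-\varepsilon)\,\mathrm{HSS}(M,k)$ in time $2^{\mathcal{O}(\varepsilon^{-c})}\|M\|^{\mathcal{O}(1)}$.*

*Proof.* Let $D:=\lfloor(d-1)/2\rfloor$, so that $2c<D-1$. We may assume $d=2D+1$.

Dinur's PCP theorem [14] (see also [19, Theorem 6]) turns a 3-CNF formula with $\mu$ clauses in polynomial time into one with $\mu'\le\mu\,\mathrm{polylog}\,\mu$ clauses, in which every variable occurs $\mathcal{O}(1)$ times. The new formula is satisfiable if the old one is. Otherwise every assignment violates $\Omega(\mu')$ of its clauses.

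Create one vertex per occurrence of a literal. Join two vertices if they belong to the same clause or are complementary. This graph has bounded degree, and its independence number is the largest number of clauses that can be satisfied simultaneously. Replace each vertex of degree $j>3$ by a path with $2j-1$ vertices, whose odd vertices inherit one edge each. Such a step raises the independence number by exactly $j-1$. We obtain a graph $G$ of maximum degree at most $3$ with $N=\Theta(\mu')$ vertices, and a number $\kappa_0\le N$. They satisfy $\mathrm{ind}(G)=\kappa_0$ in the satisfiable case and $\mathrm{ind}(G)\le\kappa_0-\Omega(N)$ otherwise.

Apply Lemma 6, and let $2s$ be the number of new vertices of $G'$. Subdividing an edge twice raises the independence number by exactly $1$, so $\mathrm{ind}(P)=\ell^D(\mathrm{ind}(G)+s)$. Since $P$ is triangle-free, we can apply Lemma 5 with $\kappa:=\ell^D(\kappa_0+s)$.

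In the satisfiable case, the optimum is $V:=\mathrm{HYP}(S_m)+\kappa g$. Otherwise every $\kappa$-subset $X$ of $P$ has

$$\mathrm{edges}(X)\ge\kappa-\mathrm{ind}(P)=\Omega(N\ell^D)=\Omega(\ell^{2D-1}).$$

As $\eta$ is a constant and $V\le m^d=\mathcal{O}(\ell^{2D+1})$, the optimum is then at most $(1-\Omega(\ell^{-2}))V$.

So for a suitable $\varepsilon=\Theta(\ell^{-2})$, the hypervolume of an approximate solution distinguishes the two cases. It can be evaluated in polynomial time. The total runtime is $2^{\mathcal{O}(N^{2c/(D-1)})}$, which contradicts Almost-ETH because $2c/(D-1)<1$. □

## 4 Exact algorithm for discarding few boxes

We now turn to the case where $\lambda=n-k$ is small. For $X\subseteq M$ let

$$\mathrm{LOSS}(M,X):=\mathrm{HYP}(M)-\mathrm{HYP}(M\setminus X).$$

Solving $\mathrm{HSS}(M,n-\lambda)$ means finding $\lambda$ boxes of minimal loss. We describe an algorithm $\mathcal B$ for this task, bound its runtime and prove its correctness.

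### 4.1 The algorithm $\mathcal B$

The loss of a set can exceed the sum of its contributions, because some regions are covered by several of its boxes and by no others. However, among sufficiently many boxes there are always $\lambda$ for which this does not happen. The required number is

$$R(\lambda):=(2\lambda-2)^{2^{d-1}}+1.$$

The algorithm tries each of the $R(\lambda)$ least contributors as the next box to remove. For $\lambda=1$ we have $R(1)=1$, and it removes the least contributor.

**Algorithm 1** $\mathcal B(M,\lambda)$ returns $\lambda$ boxes of minimal loss together with that loss.

> **if** $\lambda=0$ **then return** $(\emptyset,0)$
> compute $\mathrm{CON}(M,x)$ for all $x\in M$
> let $F$ be the $\min\{|M|,R(\lambda)\}$ boxes with the smallest contributions
> **for all** $x\in F$ **do** $(X_x,v_x):=\mathcal B(M\setminus\{x\},\lambda-1)$
> choose $x\in F$ minimizing $v_x+\mathrm{CON}(M,x)$
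> **return** $(X_x\cup\{x\},\ v_x+\mathrm{CON}(M,x))$

### 4.2 Runtime

The recursion has depth $\lambda$, and every call makes at most $(2\lambda)^{2^{d-1}}$ further calls. The work of a call is dominated by computing all contributions. For $d\ge3$ this takes $\mathcal{O}(n^{d/2}\log n)$ arithmetic operations [8]. The total is

$$\mathcal{O}\big((2\lambda)^{2^{d-1}\lambda}\,n^{d/2}\log n\big).$$

Any faster method for the contributions can be substituted directly. By Corollary 4, the factor depending on $\lambda$ cannot be lowered to $2^{\mathcal{O}(\lambda^{1-\gamma})}$ for $d\ge4$ unless Almost-ETH fails.

### 4.3 Correctness of the algorithm

The proof has two steps. We first find a set whose loss is additive, and then compare it with an optimal set. The repeated use of monotone subsequences in the first step is a classical argument for points and boxes (cf. [2]).

**Lemma 8.** *Every set $F\subseteq M$ of $R(\lambda)$ boxes contains a set $I$ of $\lambda$ boxes with $\mathrm{LOSS}(M,I)=\sum_{x\in I}\mathrm{CON}(M,x)$.*

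*Proof.* By the Erdős–Szekeres theorem [15], every sequence of $s^2+1$ reals has a weakly monotone subsequence of length $s+1$. Sort $F$ by the first coordinate and apply this theorem to the other $d-1$ coordinates in turn. We obtain boxes $q_1,\dots,q_{2\lambda-1}$ that are weakly monotone in every coordinate. Let $I$ consist of those with odd index.

For odd $i<j$, each coordinate of $q_{i+1}$ lies between the corresponding coordinates of $q_i$ and $q_j$. Hence $\Box(q_i)\cap\Box(q_j)\subseteq\Box(q_{i+1})$, and $q_{i+1}\notin I$. So every point that becomes uncovered by removing $I$ lies in exactly one box of $M$. □

**Lemma 9.** *For $\lambda\ge1$, some set of $\lambda$ boxes with minimal loss contains a box of the set $F$ chosen by $\mathcal B(M,\lambda)$.*

*Proof.* Suppose that an optimal set $X$ avoids $F$. Then $F\ne M$, so $|F|=R(\lambda)$. Take $I\subseteq F$ from Lemma 8. The regions that define the contributions are disjoint, and no box of $X$ contributes less than a box of $F$. Therefore

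$$\mathrm{LOSS}(M,X)\ge\sum_{x\in X}\mathrm{CON}(M,x)\ge\sum_{x\in I}\mathrm{CON}(M,x)=\mathrm{LOSS}(M,I).$$

So $I$ is optimal as well. □

For $x\in X$ we have $\mathrm{LOSS}(M,X)=\mathrm{CON}(M,x)+\mathrm{LOSS}(M\setminus\{x\},X\setminus\{x\})$. Together with Lemma 9, induction on $\lambda$ gives the result.

**Corollary 10** (Correctness of $\mathcal B$). *Algorithm $\mathcal B(M,\lambda)$ returns $\lambda$ boxes of minimal loss. For every fixed $d\ge3$, the problem $\mathrm{HSS}(M,n-\lambda)$ can thus be solved with $2^{\mathcal{O}(\lambda\log(2\lambda))}\,n^{d/2}\log n$ arithmetic operations.*

## 5 Conclusions

Keeping few boxes and discarding few boxes are very different problems. The first is **W[1]**-hard from three dimensions on. Under Almost-ETH, the known exponents $\sqrt k$ for $d=3$ and $k$ for $d\ge4$ are optimal up to factors $k^{o(1)}$. Saving more than a constant factor in either exponent would give the same kind of saving for $t$-Clique or $t$-SUM. The second problem is fixed-parameter tractable in every fixed dimension.

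Some quantitative questions remain. Our four-dimensional instances use coordinates of superpolynomial magnitude, and we have not shown the same bound for polynomially bounded coordinates. For approximation schemes, the best power of $1/\varepsilon$ in the exponent lies between roughly $d/4$ and $2d$, and its exact value is open. Finally, we have not tested algorithm $\mathcal B$ experimentally. Its worst-case branching number is huge, and it would be interesting to know how few candidates suffice on typical Pareto fronts.
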